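\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}
\newcommand{\Choi}[1]{[\![#1]\!]}
\newcommand{\fr}[1]{\mathfrak{#1}}

\begin{document}

\title{Certifying Quantum Memory in the Blind Spots of Randomized Benchmarking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Randomized benchmarking (RB) is usually read through the average sequence fidelity (ASF), and every ASF is now known to have a classical-memory explanation. We show that the RB circuits themselves have no such limitation. We compare the polarization $f$ of a gate sequence with the polarization $b$ that remains when a random Pauli gate erases the $d$-dimensional system partway through, and prove the tight inequality $|f|+d|b|\le 1$ for classical memory of any size. The test needs no mid-circuit measurement, no weak-noise assumption and no trust in preparation or readout. For a finite environment coupled through a fixed unitary it is complete: either some RB sequence violates it, or the process is a mixture of unitary Markovian processes. This yields a necessary and sufficient condition for a Hamiltonian to generate classical memory, and proves a conjecture of Goswami \emph{et al.} in finite dimensions. The attainable violation does not vanish at weak coupling or with growing environment size. We also give explicit violating sequences, including ones that reach $f=b=1$ for a coupling whose ASF is exactly exponential.
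\end{abstract}

\maketitle

\section{Introduction}

Calibrating a quantum processor calls for error estimates that are cheap and insensitive to state-preparation and measurement (SPAM) errors. Randomized benchmarking (RB) provides them by running random Clifford sequences and recording the average sequence fidelity (ASF) \cite{Emerson,Knill,Magesan}. For stationary, gate-independent Markovian noise the ASF is a single exponential. An environment that keeps information between gates can change this curve \cite{Figueroa,Gandhari}. One would like to know what RB reveals about such a memory, and above all whether the memory is classical or quantum \cite{Giarmatzi,Taranto}.

Srivastava \emph{et al.} \cite{Srivastava} computed the ASF for classical memory. They showed that it is monotonic when every noise branch is close enough to the identity, which gives a conditional witness of quantum memory. They also found Hamiltonians with commuting environment operators whose memory leaves no trace in the ASF. Kam \emph{et al.} \cite{Kam} have since settled both matters for the ASF. They gave a necessary and sufficient condition for single-exponential decay, and proved that every ASF is reproduced by some classical-memory process (see Refs.~\cite{Liu,SPP} for the Pauli twirl). The ASF can still bound from below the number of states of a time-independent classical model. In their example this bound diverges at weak coupling, but the signal that carries it vanishes in the same limit.

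Outside RB, quantum memory can be witnessed with intermediate measurements \cite{Giarmatzi,Roy,Santos}, by storing a state across a reset \cite{Sander}, by tomography of dynamical maps \cite{Baecker}, or by unitary control followed by one measurement \cite{White}. To our knowledge, no test based on unitary control has been shown to detect every finite-dimensional interaction that generates quantum memory. It has not even been known which interactions these are. Goswami \emph{et al.} \cite{Goswami} proved that commuting environment operators give classical memory, and conjectured a converse for time-independent Hamiltonians.

In this work we show that the blind spots come from the averaging and can be removed with the same circuits. First, we prove a tight inequality obeyed by all classical-memory processes, whatever their size, noise strength, time dependence or SPAM errors (Theorem~\ref{thm:witness}). A violation therefore excludes all the classical models left open in Refs.~\cite{Srivastava,Kam}. Second, we prove that every finite environment with a fixed unitary coupling violates the inequality unless its memory is classical (Theorem~\ref{thm:complete}). This settles the conjecture of Ref.~\cite{Goswami} in finite dimensions (Corollary~\ref{cor:ham}). Third, for weak coupling we bound the attainable violation from below independently of the coupling strength and the environment dimension (Theorem~\ref{thm:gap}).

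Three earlier ideas enter our arguments. The inequality is an information--disturbance relation in the spirit of Ref.~\cite{Banaszek}. The recovery of information after local damage between a unitary and its inverse was studied by Yan and Sinitsyn \cite{Yan}. The Lie and Jordan algebras in our proofs were identified, for continuous control, by Kato, Owari and Maruyama \cite{Kato}.

Section~\ref{sec:protocol} describes the protocol and Sec.~\ref{sec:process} the noise models. The witness is derived in Sec.~\ref{sec:witness}, and Sec.~\ref{sec:blind} determines when it is blind. Section~\ref{sec:sequences} constructs violating sequences, and Sec.~\ref{sec:discussion} discusses limitations and open questions.

\section{Randomized Benchmarking Protocol with an Erasure}\label{sec:protocol}

The system $S$ has dimension $d\ge2$, and we write $D=d^2-1$. For $d=2^n$, let $\mathsf C$ be the Clifford group and $\mathsf P$ the set of $d^2$ Pauli operators. For other $d$, take the full unitary group and the Weyl operators. In both cases $\mathsf C$ is a unitary 2-design, and a uniformly random $P\in\mathsf P$ implements the erasure $\mathcal D(\cdot)=\Tr(\cdot)\id/d$. The calligraphic form of a unitary denotes conjugation by it.

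A circuit consists of gates $G_0,\dots,G_m$, with the $t$-th noise step acting between $G_{t-1}$ and $G_t$. The gate $G_0$ randomizes the input, as in Ref.~\cite{Srivastava}. We describe a sequence by its frames $K_t=G_{t-1}\cdots G_0$, and the final gate is $G_m=K_m^\dagger$. In standard RB the frames are independent and uniform. Our protocol has four steps.

\begin{enumerate}
\item Choose frames $K_1,\dots,K_m\in\mathsf C$ and a cut $1\le\ell<m$. We call this a \emph{split sequence}. Its first half consists of steps $1,\dots,\ell$ and its second half of the remaining steps.

\item For settings $x,y\in\{0,1\}$, draw $C\in\mathsf C$ and $P,Q\in\mathsf P$ uniformly, and recompile three gates:
\begin{equation}\label{eq:gates}
\begin{gathered}
G_0=K_1C,\qquad G_\ell=K_{\ell+1}P^xK_\ell^\dagger,\\
G_m=Q^yC^\dagger K_m^\dagger .
\end{gathered}
\end{equation}

\item Prepare a state $\rho$, run the circuit and measure an effect $M$. Ideally $\rho=M=\proj0$. Let $F_{xy}$ be the survival probability averaged over $C$, $P$ and $Q$.

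\item Form the two polarizations
\begin{equation}\label{eq:fb}
f=\frac{d\,(F_{00}-F_{01})}{d-1},\qquad b=\frac{d\,(F_{10}-F_{11})}{d-1}.
\end{equation}
\end{enumerate}

Thus $f$ measures how well the sequence preserves the input, and $b$ measures how much of the input bypasses an erasure at the cut. For Clifford gates, each of these circuits is an ordinary RB circuit up to a Pauli operator in the last gate.

Let $\Gamma_1,\dots,\Gamma_D$ be a Hilbert--Schmidt orthonormal basis of the space $\fr s$ of traceless Hermitian operators on $S$. The twirl $\overline\Lambda$ of a linear map $\Lambda$ over $\mathsf C$ satisfies
\begin{equation}\label{eq:twirl}
\begin{gathered}
(\mathcal I-\mathcal D)\circ\overline\Lambda=q(\Lambda)\,(\mathcal I-\mathcal D),\\
q(\Lambda)=\frac1D\sum_i\Tr[\Gamma_i\Lambda(\Gamma_i)].
\end{gathered}
\end{equation}
For a map with one Kraus operator $R$, one has $Dq=|\Tr R|^2-\Tr(R^\dagger R)/d$.

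\section{Process Matrix Formalism}\label{sec:process}

Gate-independent noise over $m$ steps is described by a process matrix $W$. Its contraction with the Choi operators $\Choi{\cdot}$ of the gates and with the effect gives the survival probability \cite{Costa,Pollock}. We need three classes of processes.

\subsubsection{Markovian processes}

A Markovian process is a product $W=\rho\otimes\Choi{\mathcal N_1}\otimes\cdots\otimes\Choi{\mathcal N_m}$ of channels, which may differ from step to step. It is called unitary if all the $\mathcal N_t$ are unitary.

\subsubsection{Processes with classical memory}

Here the environment keeps only a classical record $\vec a_t=(a_0,\dots,a_t)$ \cite{Giarmatzi,Taranto}:
\begin{equation}\label{eq:CFF}
W=\sum_{\vec a_m}p(a_0)\,\rho_{a_0}\otimes\bigotimes_{t=1}^m\Choi{\mathcal N_{a_t|\vec a_{t-1}}}.
\end{equation}
For each past record, $\{\mathcal N_{a_t|\vec a_{t-1}}\}_{a_t}$ is an instrument, meaning a family of completely positive maps whose sum preserves the trace. This is the classical feed-forward model of Ref.~\cite{Srivastava}, with the instrument settings included in the record. It contains the classical common-cause (CCC) processes, which are the mixtures of Markovian processes. We also allow the final effect $0\le M_{\vec a_m}\le\id$ to depend on the whole record. A process that is not of the form \eqref{eq:CFF} has quantum memory.

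\subsubsection{Processes from a finite environment}

By a \emph{finite environment} we mean a finite-dimensional system $E$, with initial joint state $\rho\otimes\sigma$, such that every noise step is the same unitary $U$ on $SE$. We say that $(U,\sigma)$ has classical memory if its process matrix has the form \eqref{eq:CFF} for every $m$.

The two halves of a split sequence then implement
\begin{equation}
V=U_\ell\cdots U_1,\qquad V'=U_m\cdots U_{\ell+1},
\end{equation}
where $U_t=K_t^\dagger UK_t$. With ideal SPAM, and with $\mathcal D$ acting on $S$ only, Eq.~\eqref{eq:twirl} gives
\begin{equation}\label{eq:fbV}
\begin{aligned}
f&=\frac1D\sum_i\Tr[(\Gamma_i\otimes\id)\,\mathcal V'\mathcal V(\Gamma_i\otimes\sigma)],\\
b&=\frac1D\sum_i\Tr[(\Gamma_i\otimes\id)\,\mathcal V'\mathcal D\mathcal V(\Gamma_i\otimes\sigma)].
\end{aligned}
\end{equation}
Our statements about finite environments refer to these values. SPAM errors that do not involve $E$ multiply both by the contrast $A=\frac{d}{d-1}\Tr[M(\rho-\id/d)]$.

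\section{An Unconditional Witness of Quantum Memory}\label{sec:witness}

\subsection{The inequality for classical memory}

A classical memory can carry the input past the erasure only by measuring the system before the cut and rewriting it afterwards. It is not told whether the erasure takes place, so both actions also disturb the run without erasure. The following theorem gives the exact cost.

\begin{theorem}\label{thm:witness}
For every process with classical memory, with arbitrary record-dependent preparation and readout, every split sequence satisfies
\begin{equation}\label{eq:witness}
|f|+d\,|b|\le1 .
\end{equation}
So do the averages of $f$ and $b$ over any distribution of split sequences. For each split sequence and each $b\in[0,1/(d+1)]$, some classical-memory process attains equality.
\end{theorem}

\begin{proof}
The region \eqref{eq:witness} is convex, so we may fix the sequence and $a_0$. Include the frames in the noise maps and split all maps into single Kraus operators. The first half is then an instrument $\{R\}$. For each $R$, the second half is an instrument $\{L\}$ with $\sum_LL^\dagger L=\id$.

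Use the polar decomposition $R=\sqrt{d\,p_R}\,O\sqrt\omega$, where $O$ is unitary, $\omega$ is a density matrix and $\sum_Rp_R=1$. Since $\mathcal O$ commutes with $\mathcal D$, we absorb $O$ into the operators $L$. By Eq.~\eqref{eq:twirl}, $(f,b)$ is the average with weights $p_R$ of the points
\begin{equation}
\begin{aligned}
f_R&=\frac1D\sum_LA_L\big(d\,|\Tr L\sqrt\omega|^2-\Tr L\omega L^\dagger\big),\\
b_R&=\frac1D\sum_LA_L\Tr[(\omega-\id/d)LL^\dagger].
\end{aligned}
\end{equation}
Here $A_L=\frac d{d-1}\Tr[M_{\vec a_m}(\rho_{a_0}-\id/d)]$. We have $|A_L|\le1$, because every state is within trace distance $1-1/d$ of $\id/d$.

Work in an eigenbasis of $\omega$, with eigenvalues $\omega_j$, and put $z=\sum_j\sqrt{\omega_j}L_{jj}$. Then $D(f_R\pm d\,b_R)=\sum_LA_L\,\xi_\pm(L)$, where
\begin{equation}
\xi_\pm(L)=d|z|^2+\sum_{i,j}|L_{ij}|^2\big[-\omega_j\pm(d\omega_i-1)\big].
\end{equation}
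We claim that
\begin{equation}\label{eq:claim}
|\xi_\pm(L)|\le\sum_{i,j}|L_{ij}|^2y_j^\pm,\quad y_j^\pm=(d\mp1)(1\pm\omega_j).
\end{equation}
Since $\sum_L\sum_i|L_{ij}|^2=1$ and $\sum_jy_j^\pm=D$, the claim gives $|f_R\pm d\,b_R|\le1$, which implies Eq.~\eqref{eq:witness}.

To bound $\xi_\pm$ from above, use the Cauchy--Schwarz inequality $|z|^2\le\sum_j|L_{jj}|^2$. The coefficient of $|L_{jj}|^2$ becomes exactly $y_j^\pm$. For $i\ne j$, the coefficient of $|L_{ij}|^2$ is at most $d-1\le y_j^+$ in $\xi_+$, and at most $1-\omega_j\le y_j^-$ in $\xi_-$.

To bound $-\xi_+$, drop the term $-d|z|^2$. Every remaining coefficient is at most $1+\omega_j\le y_j^+$.

To bound $-\xi_-$, note that for $i\ne j$ the coefficient is $\omega_j+d\omega_i-1\le(d-1)(1-\omega_j)\le y_j^-$. For the diagonal terms we must show that
\begin{equation}\label{eq:diag}
\sum_jc_j|L_{jj}|^2\le d|z|^2,\quad c_j=2(d+1)\omega_j-d-2 .
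\end{equation}
This is trivial unless some $c_j$, say $c_1$, is positive. Put $\eta=1-\omega_1$. Then $c_1=d-2(d+1)\eta$, and $-c_j\ge c_1+2$ for $j>1$. Apply the Cauchy--Schwarz inequality to $\sqrt{\omega_1}L_{11}=z-\sum_{j>1}\sqrt{\omega_j}L_{jj}$ to get
\begin{equation}
\omega_1|L_{11}|^2\le\Big(\frac1d+\frac\eta{c_1}\Big)\Big(d|z|^2-\sum_{j>1}c_j|L_{jj}|^2\Big).
\end{equation}
Because $c_1/d\le1-2\eta$, the first factor is at most $\omega_1/c_1$. This proves Eq.~\eqref{eq:diag} and hence the claim.

For tightness, take ideal SPAM. The noiseless process has $(f,b)=(1,0)$. Now consider the process that measures in the basis $\{K_\ell\ket j\}$ at step $\ell$, resets the system to $K_{\ell+1}\ket j$ at step $\ell+1$, and otherwise does nothing. With or without erasure it acts as complete dephasing, so $f=b=1/(d+1)$. Mixtures of these two processes give the stated segment.
\end{proof}

\emph{Gate-dependent errors:} Only the three gates in Eq.~\eqref{eq:gates} vary among the circuits of a split sequence. Errors on all other gates may depend on the gate, since they can be absorbed into the two instruments. Suppose each of the three gates is within diamond distance $\epsilon$ (half the diamond norm) of the gate-independent model. Then each $F_{xy}$ shifts by at most $3\epsilon$, and the bound in Eq.~\eqref{eq:witness} becomes $1+6\epsilon\,d(d+1)/(d-1)$, whatever the sequence length.

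\subsection{An example that is invisible in the ASF}\label{sec:example}

Let $S$ and $E$ be qubits, with $U=e^{-i\delta H}$ and
\begin{equation}\label{eq:XYZ}
H=J_x\,X\otimes X+J_y\,Y\otimes Y+J_z\,Z\otimes Z .
\end{equation}
For unitary noise, Proposition~1 of Ref.~\cite{Kam} says that the ASF is a single exponential for every $\sigma$ exactly when $\Tr_SU$ is proportional to a unitary. Here $U$ is a linear combination of the operators $P\otimes P$, so $\Tr_SU\propto\id$. The ASF is therefore that of memoryless noise.

Take $\ell$ steps in the frame $\id$ as the first half. For the second half, take $\ell$ steps in each of the frames $X$, $Y$ and $Z$. The four conjugated Hamiltonians commute and sum to zero, so $V'=V^\dagger$. Write $s_k=\sin(2\ell\delta J_k)$ and $c_k=\cos(2\ell\delta J_k)$. Then
\begin{equation}
\begin{aligned}
\mathcal V(Z\otimes\id)={}&c_xc_y\,Z\otimes\id+s_xs_y\,\id\otimes Z\\
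&+c_xs_y\,X\otimes Y-s_xc_y\,Y\otimes X .
\end{aligned}
\end{equation}
The erasure keeps only $s_xs_y\,\id\otimes Z$. By the symmetry between the qubits, the only term of $\mathcal V^{-1}(\id\otimes Z)$ with system factor $Z$ is $s_xs_y\,Z\otimes\id$. The other axes follow by cyclic permutation. As $\mathcal V^{-1}\mathcal D\mathcal V$ is self-adjoint, Eq.~\eqref{eq:fbV} gives, for every $\sigma$,
\begin{equation}\label{eq:example}
f=1,\qquad b=\tfrac13\big(s_x^2s_y^2+s_y^2s_z^2+s_z^2s_x^2\big).
\end{equation}

The inequality is violated whenever two of the $s_k$ are nonzero. Isotropic exchange with $\ell\delta J=\pi/4$ gives $f+2b=3$, so any contrast $A>1/3$ suffices. Flip-flop exchange ($J_x=J_y$, $J_z=0$) reaches $5/3$. In that case $b\le1/3$, so the erased run alone never exceeds the measure-and-prepare fidelity of $2/3$ used in Ref.~\cite{Sander}. The certificate comes from comparing the two runs.

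\section{Conditions for Blindness to the Witness}\label{sec:blind}

\subsection{Completeness for finite environments}

Let $\mathbb G$ be the closure of the set of all finite products of the unitaries $K^\dagger UK$ with $K\in\mathsf C$. A closed subsemigroup of a compact group is a group. Hence any first half can be undone, to arbitrary accuracy, by some second half. For a perfect echo $V'=V^\dagger$ we have $f=1$, and we denote the corresponding value of $b$ by $\beta(V)$. Let
\begin{equation}
\bar\beta=\int_{\mathbb G}\beta(V)\,dV
\end{equation}
be its Haar average. We will show that $\bar\beta$ vanishes only for interactions of the following kind.

\begin{definition}
The unitary $U$ is \emph{classically controlled} on a subspace of $E$ if the projector onto that subspace is a sum of orthogonal projectors $e_x$ such that
\begin{equation}\label{eq:controlled}
U(\id\otimes e_x)=u_x\otimes v_x .
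\end{equation}
Here $u_x$ is unitary, $v_x^\dagger v_x=e_x$ and $v_xv_x^\dagger=e_{\pi(x)}$, for some permutation $\pi$ of the labels.
\end{definition}

\begin{lemma}\label{lem:structure}
There are orthogonal projectors $\Pi_j$ on $E$ with $\sum_j\Pi_j=\id$, and numbers $\lambda_j\ge0$, such that for every $\sigma$
\begin{equation}\label{eq:betabar}
\bar\beta=\sum_j\lambda_j\Tr(\sigma\Pi_j).
\end{equation}
If $\lambda_j=0$, then $U$ is classically controlled on the range of $\Pi_j$.
\end{lemma}

The proof is in Appendix~\ref{app:structure}, where $\lambda_j$ is found to be a ratio of dimensions. We call the range of $\Pi_{\rm cl}=\sum_{j:\lambda_j=0}\Pi_j$ the \emph{classical sector}. The weight of the initial state outside it is
\begin{equation}
w=1-\Tr(\sigma\Pi_{\rm cl}).
\end{equation}

\begin{theorem}\label{thm:complete}
For a finite environment, the following are equivalent.
\begin{enumerate}
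\item[(i)] $(U,\sigma)$ has classical memory.
\item[(ii)] Every split sequence satisfies Eq.~\eqref{eq:witness}.
\item[(iii)] $w=0$.
\item[(iv)] $U$ is classically controlled on a subspace containing the support of $\sigma$.
\item[(v)] For every $m$, the process is a mixture of unitary Markovian processes.
\end{enumerate}
Moreover, the supremum of $f+d\,b$ over split sequences is at least $1+d\bar\beta$.
\end{theorem}

\begin{proof}
The pairs $(V,V')$ produced by split sequences are dense in $\mathbb G\times\mathbb G$, and Eq.~\eqref{eq:fbV} is continuous in them. The supremum is thus at least $1+d\beta(V)$ for each $V\in\mathbb G$, and hence at least $1+d\bar\beta$.

(i)$\Rightarrow$(ii) is Theorem~\ref{thm:witness}. If (ii) holds, then $\bar\beta\le0$, and Eq.~\eqref{eq:betabar} gives (iii). By Lemma~\ref{lem:structure}, $U$ is classically controlled on the classical sector, so (iii) implies (iv).

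Assume (iv) and write $\sigma=\sum_{x,x'}e_x\sigma e_{x'}$. Whatever operations act on $S$, after $m$ steps the $(x,x')$ term lies in the $(\pi^m(x),\pi^m(x'))$ block of $E$. Its partial trace over $E$ vanishes unless $x=x'$. Therefore
\begin{equation}\label{eq:mixture}
W=\sum_x\Tr(\sigma e_x)\,\rho\otimes\bigotimes_{t=0}^{m-1}\Choi{u_{\pi^t(x)}},
\end{equation}
which is (v). Finally, (v) is a special case of (i).
\end{proof}

The equivalence of (i) and (v) shows that a finite environment never needs feed-forward. If its memory is classical at all lengths, a common cause explains it.

\subsection{Hamiltonians with classical memory}

Any Hamiltonian on $SE$ can be written as
\begin{equation}\label{eq:H}
H=\id\otimes B_0+\sum_{i=1}^D\Gamma_i\otimes B_i .
\end{equation}

\begin{corollary}\label{cor:ham}
Let $U=e^{-i\delta H}$ with $\delta>0$ and $\delta\|H\|<\pi/2$. The classical sector is the span of the common eigenvectors of $B_0,\dots,B_D$. In particular, for $\sigma$ of full rank, $(U,\sigma)$ has classical memory if and only if all the $B_i$ commute, that is,
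\begin{equation}\label{eq:conj}
H=\sum_{\mu,\nu}\varepsilon_{\mu\nu}\proj{\psi_{\mu\nu}}\otimes\proj\nu
\end{equation}
for an orthonormal basis $\{\ket\nu\}$ of $E$.
\end{corollary}

\begin{proof}
If $\ket\nu$ is a common eigenvector, then $U$ is classically controlled on its span. Theorem~\ref{thm:complete} with $\sigma=\proj\nu$ places it in the classical sector.

Conversely, consider Eq.~\eqref{eq:controlled} on the classical sector. Since $\delta\|H\|<\pi/2$, we have $U+U^\dagger>0$, so $U$ maps no nonzero vector to an orthogonal one. The permutation is therefore trivial, and $v_x$ is unitary on the range of $e_x$. Products of eigenvectors of $u_x$ and $v_x$ are eigenvectors of $U$. They are also eigenvectors of $H$, which is $i/\delta$ times the principal logarithm of $U$. Thus $H$ has the form \eqref{eq:conj} on the classical sector, and each $\ket\nu$ there is a common eigenvector of the $B_i$.
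\end{proof}

Conjecture~1 of Ref.~\cite{Goswami} states that a time-independent Hamiltonian generating a CCC process for all choices of probing times has the form \eqref{eq:conj}. Corollary~\ref{cor:ham} proves this in finite dimensions under weaker hypotheses, since one spacing $\delta$ suffices and any classical memory is allowed. Some condition on the initial state is unavoidable, because $H$ is arbitrary on a sector that is never populated. Correlated initial states are also covered. Discarding the system and preparing it afresh at the first time preserves classical memory and leaves $\rho\otimes\sigma$, with $\sigma$ the marginal on $E$.

\subsection{Size of the violation at weak coupling}

The numbers $\lambda_j$ are ratios of dimensions, so they cannot shrink continuously with the coupling. In fact they obey a bound that involves neither the coupling strength nor $\dim E$.

\begin{theorem}\label{thm:gap}
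Suppose that $\|U-U_S\otimes U_E\|<1/2$ for some local unitaries $U_S$ and $U_E$. Then every nonzero $\lambda_j$ is at least $1/(3d^2-2)$, and so
\begin{equation}\label{eq:gap}
\sup\,(f+d\,b)\ge1+\frac{d\,w}{3d^2-2}.
\end{equation}
For $d=2$, the value $\lambda_j=1/10$ occurs for weak flip-flop exchange.
\end{theorem}

The proof is in Appendix~\ref{app:gap}. For a weakly coupled qubit whose environment operators have no common eigenvector, the supremum is at least $6/5$, and any contrast $A>5/6$ allows certification. This applies to the detuned Ising model of Ref.~\cite{Kam}, whose environment operators are proportional to $X$ and $Z+\id/2$. Its ASF differs from a single exponential by only $O(\delta)$, whereas Eq.~\eqref{eq:gap} does not depend on $\delta$. Weaker coupling does require longer sequences.

\subsection{Classical memory versus no memory}

The RB-blind Hamiltonians of Ref.~\cite{Srivastava} have classical memory, so they satisfy Eq.~\eqref{eq:witness}. The same echoes separate them from Markovian noise. The test is a form of the information-backflow criterion \cite{BLP}, which was applied to RB in Ref.~\cite{Gandhari}. Reference~\cite{Baig} gives a different probe of classical correlations.

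Run the first half alone, with an extra gate $G\in\mathsf C$ compiled just before the final $C^\dagger$. Call the resulting polarization $f_1(G)$, and put $\kappa=D^2\,\mathbb E_Gf_1(G)^2$. Let $\Lambda$ be the channel of the first half and $T_{ij}=\Tr[\Gamma_i\Lambda(\Gamma_j)]$. For fixed $\rho$ and $M$, Schur orthogonality gives $\kappa=A^2\|T\|_2^2/D$.

For Markovian noise the second half has its own matrix $T'$, and $f=A\Tr(T'T)/D$. The unitarity $\|T'\|_2^2/D$ of a channel is at most one \cite{Wallman}, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:markov}
f^2\le\kappa .
\end{equation}

\begin{corollary}\label{cor:markov}
A finite environment gives a Markovian process at every length if and only if all split sequences satisfy both Eq.~\eqref{eq:witness} and Eq.~\eqref{eq:markov}.
\end{corollary}

\begin{proof}
Necessity has been shown. If Eq.~\eqref{eq:witness} always holds, then $W$ is given by Eq.~\eqref{eq:mixture}. Suppose the channels of two populated branches first differ at step $\ell$. For a first half of that length, $T$ is a mixture of orthogonal matrices that are not all equal, so $\kappa<1$. A suitable second half brings $f$ arbitrarily close to one, violating Eq.~\eqref{eq:markov}. Hence all populated branches coincide.
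\end{proof}

\section{Finding Violating Sequences}\label{sec:sequences}

Since Theorem~\ref{thm:witness} holds for every sequence, one may choose the sequence using an untrusted model or a preliminary experiment, and then certify with fresh data. We now describe choices that use no model.

We need the Kawada--It\^o theorem \cite{Kawada}: if the support of a probability measure $\mu$ on a compact group generates a dense subgroup, then $N^{-1}\sum_{\ell=1}^N\mu^{*\ell}$ converges weakly to the Haar measure. Let $\beta_\ell$ be the mean of $\beta(V)$ over $\ell$ independent uniform frames. It follows that
\begin{equation}\label{eq:cesaro}
\lim_{N\to\infty}\frac1N\sum_{\ell=1}^N\beta_\ell=\bar\beta .
\end{equation}

\emph{Standard RB sequences:} Draw all frames uniformly, and draw the lengths of the two halves independently and uniformly from $\{1,\dots,N\}$. If $w>0$, the condition $f+d\,b>1+d\bar\beta/2$ defines a nonempty open subset of $\mathbb G\times\mathbb G$, which has positive Haar measure. The fraction of standard RB sequences with this violation therefore stays bounded away from zero as $N\to\infty$, although it may be very small. This agrees with Ref.~\cite{Kam}, because averaging over independent frames gives $b=0$. An averaged test must correlate the two halves.

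\emph{Decoupled sequences:} A suitable correlation is supplied by concatenated dynamical decoupling \cite{Khodjasteh}. Let $\mathbf s_0=(K_1,\dots,K_\ell)$ be uniformly random. Form $\mathbf s_{k+1}$ by concatenating the lists $\mathbf s_kP$ for $P\in\mathsf P$, starting with $P=\id$. Here $\mathbf s_kP$ means that every frame is multiplied on the right by $P$. Place the cut after the first $\ell$ steps.

\begin{theorem}\label{thm:explicit}
Let $H$ be finite dimensional, and suppose that $\sigma$ is not supported on the span of the common eigenvectors of the $B_i$. There are integers $\ell$ and $k$ such that, for all sufficiently small $\delta>0$, the averages of $f$ and $b$ over $\mathbf s_k$ violate Eq.~\eqref{eq:witness}.
\end{theorem}

The proof is in Appendix~\ref{app:explicit}. The margin depends on $H$ and $\sigma$. It need not shrink with $\delta$, since repeating every frame $h$ times replaces $\delta$ by $h\delta$.

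\emph{Static environments:} If $B_0=0$, a simpler echo reaches the margin of Theorem~\ref{thm:gap}. In this case $\sum_{P\ne\id}P^\dagger HP=-H$, so $\prod_{P\ne\id}P^\dagger UP=U^\dagger+O(\delta^2)$. Hold each of $\ell$ random frames for $h$ steps, where $h\delta=\delta_0$ is fixed and $\delta_0\|H\|<1/2$. For the second half, read these steps backwards and replace each frame $K$ by the $D$ frames $PK$ with $P\ne\id$. Then $V'=V^\dagger+O(\ell\delta_0\delta)$. As $\delta\to0$, the mean of $f+d\,b$ tends to $1+d\beta_\ell$, evaluated for $e^{-i\delta_0H}$. By Eq.~\eqref{eq:cesaro}, the supremum of this limit over $\ell$ is at least the right-hand side of Eq.~\eqref{eq:gap}.

\section{Discussion and Conclusion}\label{sec:discussion}

We have shown that RB circuits can certify quantum memory against all classical-memory models, which the ASF cannot do. For a finite environment with a fixed unitary coupling, the test misses nothing: it is passed by all sequences exactly when the memory is classical. Together with the backflow test, it separates Markovian noise, classical memory and quantum memory. The same argument identifies the finite-dimensional Hamiltonians that generate classical memory.

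The two main results have different scopes. The witness is valid for any environment. It assumes that the system stays in its $d$-dimensional space and that the errors of three gates are nearly gate independent, so leakage must be checked separately. Completeness relies on the recurrence of a finite closed environment. Theorem~\ref{thm:complete} fails for an infinite one, since a fixed unitary that shifts in a fresh ancilla at each step can produce nonunital Markovian noise.

Several questions remain. We have not bounded the sequence length needed for a general $U$. We do not know which dissipative environments with quantum memory can be detected by unitary control alone. It would also be useful to relate the size of a violation to worst-case error rates, whose dependence on memory was raised in Ref.~\cite{Srivastava}.

\appendix

\section{Proof of Lemma~\ref{lem:structure}}\label{app:structure}

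We work in the real space of Hermitian operators on $SE$, with the Hilbert--Schmidt inner product. Call a subspace \emph{invariant} if it is preserved by conjugation with $U$ and with every $K\in\mathsf C$. Let $\fr m$ be the smallest invariant subspace containing $\fr s\otimes\id$. Conjugations are orthogonal maps, so $\fr m=\bigoplus_j\fr m_j$ is an orthogonal sum of minimal invariant subspaces.

\subsection{Algebraic structure}

Because $\mathsf C$ is a 2-design, it acts on $\mathbb R\id\oplus\fr s$ as the sum of two inequivalent, absolutely irreducible representations. The real span of its conjugation maps therefore consists of all block-diagonal maps on $\mathbb R\id\oplus\fr s$. Applying matrix units shows that every subspace preserved by $\mathsf C$ has the form
\begin{equation}\label{eq:form}
(\id\otimes\fr k)\oplus(\fr s\otimes\fr p),
\end{equation}
where $\fr k$ and $\fr p$ are spaces of Hermitian operators on $E$. Such a subspace is preserved by $\mathcal D$ and by $i[\Gamma\otimes\id,\cdot\,]$ for $\Gamma\in\fr s$. Write $\fr k_j$ and $\fr p_j$ for the spaces belonging to $\fr m_j$.

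The Hermitian operators $O$ with $i[O,\fr m_j]\subseteq\fr m_j$ form an invariant subspace. It contains $\fr s\otimes\id$, so it contains $\fr m$. Hence $\fr m$ is a Lie algebra under $i[\cdot,\cdot]$, each $\fr m_j$ is an ideal, and distinct $\fr m_j$ commute.

Let $X,Y,Z$ be Pauli matrices supported on a two-dimensional subspace of $S$. Then
\begin{equation}
\begin{aligned}
i[X\otimes B,X\otimes B']&=X^2\otimes i[B,B'],\\
i[X\otimes B,Y\otimes B']&=-Z\otimes\{B,B'\}.
\end{aligned}
\end{equation}
For $B,B'\in\fr p_j$, applying $\mathcal D$ to the first line and using the second, we find
\begin{equation}\label{eq:jordan}
i[B,B']\in\fr k_j,\qquad\{B,B'\}\in\fr p_j .
\end{equation}
For $B\in\fr p_j$ and $B'\in\fr p_{j'}$ with $j\ne j'$, both lines vanish, so $BB'=0$. Since $\fr s\otimes\id\subseteq\fr m$, we can write $\id=\sum_j\Pi_j$ with $\Pi_j\in\fr p_j$. It follows that the $\Pi_j$ are orthogonal projectors and that $\Pi_j$ is the unit of $\fr p_j$. Each $\Pi_j$ is nonzero, by the minimality of $\fr m$.

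\subsection{The Haar average}

Consider the self-adjoint map
\begin{equation}
\mathcal E=\int_{\mathbb G}\mathcal V^{-1}\mathcal D\mathcal V\,dV .
\end{equation}
It preserves each $\fr m_j$, and it commutes with $\mathcal U$ because $U\in\mathbb G$. It also commutes with conjugation by $K\in\mathsf C$. Indeed, that conjugation commutes with $\mathcal D$ and is an automorphism of $\mathbb G$, so it preserves the Haar measure.

The eigenspaces of $\mathcal E$ in $\fr m_j$ are thus invariant, and by minimality $\mathcal E$ acts on $\fr m_j$ as a scalar $\lambda_j$. On $\fr m_j$, the map $\mathcal D$ is the projector onto $\id\otimes\fr k_j$. Taking traces over $\fr m_j$ gives
\begin{equation}\label{eq:lambda}
\lambda_j=\frac{\dim\fr k_j}{\dim\fr k_j+D\dim\fr p_j}.
\end{equation}
Hence $\mathcal E(\Gamma_i\otimes\id)=\sum_j\lambda_j\,\Gamma_i\otimes\Pi_j$. By Eq.~\eqref{eq:fbV},
\begin{equation}
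\bar\beta=\frac1D\sum_i\Tr[\mathcal E(\Gamma_i\otimes\id)\,(\Gamma_i\otimes\sigma)],
\end{equation}
and Eq.~\eqref{eq:betabar} follows.

\subsection{Blocks with vanishing average}

Suppose $\lambda_j=0$, so that $\fr k_j=0$. By Eq.~\eqref{eq:jordan}, $\fr p_j$ is a commutative algebra of Hermitian matrices. It is therefore spanned by orthogonal projectors $e_x$ with sum $\Pi_j$. The complex associative algebra generated by $\fr m_j$ is $\bigoplus_x\mathcal L(S)\otimes e_x$, where $\mathcal L(S)$ denotes all operators on $S$.

Conjugation by $U$ is a $*$-automorphism of this algebra. It permutes the simple summands, and every $*$-automorphism of $\mathcal L(S)$ is a unitary conjugation. Thus
\begin{equation}
U(O\otimes e_x)U^\dagger=u_xOu_x^\dagger\otimes e_{\pi(x)}
\end{equation}
for all $O\in\mathcal L(S)$. Consequently $(u_x^\dagger\otimes\id)U(\id\otimes e_x)$ commutes with every $O\otimes\id$, and so equals $\id\otimes v_x$ for some $v_x$. Unitarity of $U$ gives $v_x^\dagger v_x=e_x$ and $v_xv_x^\dagger=e_{\pi(x)}$. This is Eq.~\eqref{eq:controlled}.\qed

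\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

Fix $j$ with $\fr k_j\ne0$. By Eq.~\eqref{eq:lambda}, it suffices to show that $\dim\fr p_j\le3\dim\fr k_j$. We use the Peirce decomposition of the Jordan algebra $\fr p_j$.

By Eq.~\eqref{eq:jordan}, $\fr p_j$ contains the powers of its elements, and hence their spectral projectors within $\Pi_j$. Write $\Pi_j=e_1+\dots+e_r$ as a sum of nonzero orthogonal projectors in $\fr p_j$, with $r$ maximal. For $B\in\fr p_j$ and $a\ne c$, the operators
\begin{equation}
\begin{aligned}
2e_aBe_a&=\{e_a,\{e_a,B\}\}-\{e_a,B\},\\
e_aBe_c+e_cBe_a&=\{e_a,\{e_c,B\}\}
\end{aligned}
\end{equation}
lie in $\fr p_j$. The first is a multiple of $e_a$, since otherwise its spectral projectors would refine the decomposition. Let $\fr p_{ac}$ be the space of operators of the second kind, and put $g=\sum_{a<c}\dim\fr p_{ac}$. Then $\dim\fr p_j=r+g$. The map $B\mapsto i[\sum_aa\,e_a,B]$ is injective on $\bigoplus_{a<c}\fr p_{ac}$ and takes values in $\fr k_j$. Hence $\dim\fr k_j\ge g$.

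We claim that every $a$ has some $c\ne a$ with $\fr p_{ac}\ne0$. This gives $r\le2g$, and therefore $\dim\fr p_j\le3g\le3\dim\fr k_j$.

Suppose the claim fails for $a$. Then $Be_a=e_aB\in\mathbb Re_a$ for all $B\in\fr p_j$. For $B'\in\fr k_j$, the operator $i[B',e_a]$ lies in $\fr p_j$, as one sees by commuting $\id\otimes B'$ with $X\otimes e_a$. It therefore commutes with $e_a$. It is also off-diagonal with respect to $e_a$, so it vanishes. It follows that $\fr a=\fr s\otimes e_a$ is an ideal of $\fr m_j$, and hence of $\fr m$.

Now take any ideal of $\fr m$ of the form $\fr s\otimes B$, with $\|B\|=1$. Its image under $\mathcal U$ is an ideal of dimension $D$. An ideal is preserved by commutators with $\fr s\otimes\id$, and so by conjugation with all system unitaries. The image thus has the form \eqref{eq:form}. Counting dimensions, it is either of the form $\fr s\otimes B''$ or consists of operators $\id\otimes B'$.

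In the second case $\mathcal U(X\otimes B)=\id\otimes B'$ for some $B'$. With $\tilde B=U_EBU_E^\dagger$, the hypothesis on $U$ gives
\begin{equation}
\|\id\otimes B'-U_SXU_S^\dagger\otimes\tilde B\|<1 .
\end{equation}
Restricting to the $\pm1$ eigenvectors of $U_SXU_S^\dagger$ gives $\|B'\mp\tilde B\|<1$ for both signs. This contradicts $\|\tilde B\|=1$, so only the first case occurs.

By induction, every $\mathcal U^t(\fr a)$ with $t\ge0$ has the form $\fr s\otimes B$. The span of these spaces is a nonzero invariant subspace of $\fr m_j$, so it equals $\fr m_j$. Then $\fr k_j=0$, a contradiction. This proves the claim and the bound on $\lambda_j$. Equation~\eqref{eq:gap} follows from Eq.~\eqref{eq:betabar} and Theorem~\ref{thm:complete}.

Finally, let $H=J(X\otimes X+Y\otimes Y)$. The space \eqref{eq:form} with $\fr k=\mathbb RZ$ and $\fr p=\operatorname{span}\{\id,X,Y\}$ is a Lie algebra containing $H$, so it is invariant and contains $\fr m$. For small $\delta J\ne0$, the operators $\mathcal U(X\otimes\id)$ and $\mathcal U(Y\otimes\id)$ have nonzero components along $Z\otimes Y$ and $Z\otimes X$, respectively. Hence $\fr m$ is this entire ten-dimensional space. There is only one block, because the $\Pi_j$ must commute with $X$ and $Y$. Thus $\lambda_j=1/10$.\qed

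\section{Proof of Theorem~\ref{thm:explicit}}\label{app:explicit}

Fix $\delta_0>0$ with $\delta_0\|H\|<\pi/2$. At this spacing $\bar\beta>0$, by Corollary~\ref{cor:ham} and Eq.~\eqref{eq:betabar}. By Eq.~\eqref{eq:cesaro}, some $\ell$ has $\beta_\ell(\delta_0)>0$. The function $\beta_\ell(\delta)$ is entire and vanishes at $\delta=0$. Hence, for some integer $k\ge1$ and some $c\ne0$,
\begin{equation}
\beta_\ell(\delta)=c\,\delta^k+O(\delta^{k+1}).
\end{equation}

Let $V^{(n)}$ be the unitary of the whole list $\mathbf s_n$. We show by induction that, uniformly in the frames,
\begin{equation}\label{eq:cdd}
V^{(n)}=\exp[-i(\id\otimes\Omega_n+\Delta_n)],
\end{equation}
with Hermitian $\Omega_n=O(\delta)$ and $\Delta_n=O(\delta^{n+1})$, and with $\mathcal D(\Delta_n)=0$. This holds for $n=0$ because $V^{(0)}=\id+O(\delta)$.

Next, $V^{(n+1)}$ is the product over $P\in\mathsf P$ of $\exp[-i(\id\otimes\Omega_n+P^\dagger\Delta_nP)]$. The exponents sum to $-id^2\,\id\otimes\Omega_n$, and the commutator of any two of them is $O(\delta^{n+2})$. For small $\delta$ the Baker--Campbell--Hausdorff series converges, so the logarithm of the product is $-id^2\,\id\otimes\Omega_n+O(\delta^{n+2})$. Separating its image under $\mathcal D$ from the remainder proves Eq.~\eqref{eq:cdd} for $n+1$.

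Since $V'V=V^{(k)}$, the second half of $\mathbf s_k$ satisfies
\begin{equation}
V'=(\id\otimes e^{-i\Omega_k})V^\dagger+O(\delta^{k+1}).
\end{equation}
A final unitary on $E$ does not affect Eq.~\eqref{eq:fbV}. The averages over the frames are therefore $f=1+O(\delta^{k+1})$ and $b=c\,\delta^k+O(\delta^{k+1})$. Thus
\begin{equation}
|f|+d|b|=1+d|c|\,\delta^k+O(\delta^{k+1}),
\end{equation}
which exceeds one for all sufficiently small $\delta>0$.\qed

\end{document}
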